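# Gravitational decoupling and the maximum mass of superfluid stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Superfluid stars made of a complex scalar field with logarithmic self-interaction have so far been constructed numerically, both in general relativity and on branes with a minimal geometric deformation (MGD). We reduce the MGD problem to a closed system of ordinary differential equations and prove that such stars exist for every gravitational coupling $\kappa$ and every brane tension. A first-order equation determines a critical coupling $\kappa_*$. On a rigid brane the maximum mass is finite for each $\kappa$, but diverges as $(\kappa_*-\kappa)^{-1}$ when $\kappa\uparrow\kappa_*$, with an explicit coefficient. These heavy stars persist at large finite tension. The model therefore has no absolute maximum mass, contrary to earlier numerical findings.

## I. Introduction

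The largest mass that a form of matter can support is a basic prediction of any model of compact stars. For a scalar field with logarithmic self-interaction, which has Gaussian solitons in flat space [1], it is hard to determine. The potential is unbounded below, so the usual energy conditions fail in the stellar core.

Zloshchastiev [2] computed these superfluid stars in general relativity (GR). Restricting the central amplitude, he found an absolute maximum mass at $\kappa\approx0.066$. Da Rocha [3] placed the stars on a brane of finite tension, using the MGD method [4]. He reported a finite peak of the maximum mass at $\kappa_c\approx0.069$, and an upper limit on the central amplitude for each coupling. Degollado et al. [5] recently computed the GR families at couplings corresponding to $\kappa\ge1$. These works are numerical. León and Sotomayor [6] obtained exact exterior MGD solutions with other scalar potentials. We know of no existence theorem for logarithmic stars, and of no result on their masses that covers all central amplitudes.

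In this work both are provided. The main result is the law

$$
M_{\max}(\kappa)=\frac{2+o(1)}{3\sqrt3\,I\,(\kappa_*-\kappa)},\qquad \kappa\uparrow\kappa_*,
\tag{1}
$$

where $\kappa_*\in(0.13,0.5)$ and $I$ are defined by a single first-order equation. The threshold $\kappa_*$ is distinct from $\kappa_c$. We also prove that, on a rigid brane, stars exist at every central amplitude when $\kappa\ge\kappa_*$.

Several tools are borrowed. The shooting strategy follows the existence proof for free-field boson stars by Bizoń and Wasserman [7]. Superpotentials and the associated positive-energy inequality are due to Boucher and Townsend [8]. The coupling $\kappa_*$ is the threshold at which gravity quenches vacuum decay [9], and our comparison argument for static fields adapts Espinosa's first-order criterion [10]. Critical superpotentials, and large solitons that approach planar walls, are familiar in anti-de Sitter space [11].

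Sec. II derives the decoupled system. Sec. III establishes the general properties of the stars, the critical coupling, existence, and the law (1). Sec. IV contains the conclusions.

## II. The MGD protocol for a scalar source

### A. Effective field equations

With signature $(-+++)$, the matter Lagrangian is

$$
-\tfrac12\nabla_\mu\phi^*\nabla^\mu\phi-a_1|\phi|^2\left[1-\ln(|\phi|^2/\phi_0^2)\right],\qquad a_1>0 .
$$

Lengths are measured in units of $(2a_1)^{-1/2}$. Stresses and the brane tension $\gamma\in(0,\infty]$ are measured in units of $a_1\phi_0^2$. The coupling $\kappa=4\pi G\phi_0^2$ is the parameter $k$ of Ref. [2], which Ref. [3] calls $\kappa$.

The effective equations on the brane are [12]

$$
G_{\mu\nu}=\kappa T_{\mu\nu}+\frac{6\kappa}{\gamma}S_{\mu\nu}-E_{\mu\nu},\qquad
S^\mu{}_\mu=\tfrac14T_{\mu\nu}T^{\mu\nu}-\tfrac1{12}T^2 ,
\tag{2}
$$

where the Weyl term $E_{\mu\nu}$ is traceless. It suffices to solve the Klein–Gordon equation and the trace of (2). Eq. (2) then defines $E_{\mu\nu}$, and the Bianchi identity gives its divergence. As usual in the MGD method, no bulk extension is constructed.

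Take

$$
ds^2=-N^2dt^2+\frac{dr^2}{b}+r^2d\Omega^2,\qquad \phi=\phi_0\,u(r)e^{-i\omega t},\qquad\omega\ge0,
$$

and set

$$
w=\frac\omega N,\quad y=-\sqrt b\,u',\quad K=y^2,\quad J=w^2u^2,
$$
$$
V=u^2(1-\ln u^2),\qquad W=w^2+\ln u^2 .
$$

The density and pressures are $\rho=K+J+V$, $p=K+J-V$ and $p_t=J-K-V$. Hence

$$
T=2(J-K-2V),\qquad \Sigma:=3S^\mu{}_\mu=2(J^2+JK+K^2)+V(J-K)-V^2 .
$$

### B. The decoupled system

The MGD prescription [4] determines $N$ and a seed function $\mu=1-2m/r$ from the GR equations

$$
2m'=\kappa r^2\rho,\qquad r^2\mu\,N'/N=m+\tfrac12\kappa r^3p .
\tag{3}
$$

Only the radial component is deformed: $b=\chi^2\mu$, with $\chi^2=1+Z$. We let the scalar propagate in the deformed metric, so the deformation acts back on the source. This differs at finite $\gamma$ from the reduced equations of Ref. [3], which contain no quadratic stress term.

A dot denotes $d/d\tau=\sqrt\mu\,d/dr$, with $\tau=0$ at the center. Put

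$$
h=\dot N/N,\qquad k=\dot r/r,\qquad \theta=h+2k,\qquad D=h-k .
$$

The Klein–Gordon equation reads

$$
\dot u=-y/\chi,\qquad \dot y=-\theta y+uW/\chi .
\tag{4}
$$

It implies

$$
\dot p=-2\theta K-2hJ .
\tag{5}
$$

This conservation law does not contain $\chi$. By the Bianchi identity, the seed $(N,\mu)$ therefore satisfies all of Einstein's equations with source $(\rho,p,p_t)$:

$$
\dot h+\theta h=\kappa(2J-V),\quad \dot k+\theta k=r^{-2}-\kappa V,\quad k^2+2hk=r^{-2}+\kappa p .
\tag{6}
$$

Consequently $\theta^2=D^2+3r^{-2}+3\kappa p$, and

$$
\dot\theta=-3\kappa K-X,\qquad \theta^2=3\kappa(K-V)+Y,
\tag{7}
$$

where $X=D^2+r^{-2}+\kappa J$ and $Y=D^2+3r^{-2}+3\kappa J$.

The deformed metric has scalar curvature $2r^{-2}-\chi^2(2\dot\theta+\theta^2+h^2+2k^2)-\theta\dot Z$. By (6), the bracket equals $2r^{-2}+\kappa T$. The trace of (2) thus becomes

$$
\theta\dot Z+\left[2r^{-2}+2\kappa(J-K-2V)\right]Z=2\kappa\Sigma/\gamma .
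\tag{8}
$$

Eqs. (3), (4) and (8) form a closed system. The contraction argument of Ref. [7], Prop. 3.1, gives a unique regular local solution for each $u(0)=u_0>0$ and $w(0)=w_0\ge0$. It has $m=O(r^3)$, $y=O(r)$ and $Z=O(r^2)$, and depends continuously on the data and parameters. On the rigid brane, $\gamma=\infty$, one has $Z\equiv0$ and recovers the system of Ref. [2].

## III. MGD superfluid stars

A *star* is a regular solution on $0\le r<\infty$ with $u,\mu,b>0$, such that $u\to0$, $r^3p\to0$, $N\to1$, $b\to1$ and $m\to M$ finite. An *orbit* is a regular solution with $p(0)>0$, continued as long as $u,p,\mu,b$ are positive. Below, $C$ and $c$ denote positive constants that may change from line to line.

### A. General properties

**Lemma 1.** *Every star is an orbit and has $M>0$. Along every orbit, for $r>0$, one has $y>0$, $h>0$, $\dot p<0$, and*

$$
|D|<\frac1r,\qquad |D|\le\frac{3\tau}{r^2},\qquad \kappa r^2J<\frac85,\qquad \frac13<\dot r\le1+r\sqrt{\kappa p}.
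\tag{9}
$$

*Proof.* Let $g=6m+\kappa r^3p$. Eqs. (3) and (5) give

$$
g'=2\kappa r^2\left[2J+(K+J)\,\frac{1-g/2r}{\mu}\right],\qquad
r^2\mu\frac{N'}{N}=\frac g6+\frac{\kappa r^3p}{3}.
\tag{10}
$$

The first equation is linear in $g$, with nonnegative source and $g(0)=0$. The source vanishes near the center only for the solution $u\equiv1$, $\omega=0$, which is neither a star nor an orbit. Hence $g>0$. It follows that $h>0$ wherever $p\ge0$, and that $\mu<1+\kappa r^2p/3$.

For a star, $g$ is nondecreasing at large $r$, so $6M=g(\infty)>0$. Then $h$ and $\theta$ are positive at large $r$. Since $\dot\theta<0$, $\theta$ is positive everywhere. If $h\ge0$ on $[r_1,\infty)$, Eq. (5) gives $p(r_1)\ge0$, and so $h(r_1)>0$. Thus $h>0$ for all $r>0$, and $p$ decreases to zero. It cannot vanish at finite $r$, since $u$ would then be constant from there on. So the star is an orbit.

On an orbit, $p=y^2+u^2(W-1)>0$. Wherever $y=0$, including the center, $W>1$ and $y$ is increasing. Therefore $y>0$ and $\dot p<0$.

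Now put $d=rD$, $j=\kappa r^2J$ and $q=y/u$. From (3), (4) and (6),

$$
d\sqrt\mu=\frac g{2r}-1,\qquad
\dot d=-(h+k)d+\frac{2j-1}{r},\qquad
\frac{dj}{d\tau}=-2\Big(\frac dr+\frac q\chi\Big)j .
\tag{11}
$$

If $d<0$, then $|d|<rk=\sqrt\mu$ and $|d|\sqrt\mu<1$. Hence $d>-1$ everywhere.

Let $H=d^2+\Phi(j)$, where $\Phi=2j-1-\ln2j$ for $j\ge\frac12$ and $\Phi=0$ otherwise. Near the center $H<1$. For $j>\frac12$,

$$
\dot H=-2(h+k)d^2-2(2j-1)q/\chi<0 .
$$

For $j\le\frac12$, the equality $H=1$ forces $d=1$, and again $\dot H<0$. So $H<1$ throughout, which gives $|d|<1$ and $j<8/5$.

Integrating $(rd)^{\cdot}=-h\,rd+2j-1$ gives $|rd|\le3\tau$. Finally, $d<1$ and $p>0$ turn the first relation in (11) into $3\mu+2\sqrt\mu-1>0$. That is, $\dot r=\sqrt\mu>1/3$. ∎

Together with (7), the lemma gives

$$
\frac\theta6<k<\frac\theta2,\quad \theta\ge\frac{\sqrt3}r,\quad X<\frac4{r^2},\quad X\le Y<\frac9{r^2},\quad \dot\theta\le-\frac{\theta^2}3-\kappa V .
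\tag{12}
$$

**Lemma 2.** *Let $\Gamma=K+J+|V|$. Suppose that $u\le U$ and $\Lambda^{-1}\le\chi\le\Lambda$ on an orbit for $\tau\ge\tau_1$. Then*

$$
u+\Gamma\le Ce^{-c(\tau-\tau_1)}\qquad\text{for }\tau\ge\tau_1+1,
$$

*as long as the orbit lasts. The constants depend only on $U$, $\Lambda$ and a compact range of $\kappa$.*

*Proof.* The last inequality in (12) bounds $\theta$ for $\tau\ge\tau_1+\frac12$. This bounds $p\le\theta^2/3\kappa$ and $K+J=p+V$. Eq. (4) gives

$$
\dot q=-\theta q+(1+p/u^2)/\chi\ge\Lambda^{-1}-Cq ,
$$

so $q\ge c$ for $\tau\ge\tau_1+1$. Hence $u$, $J$ and $|V|$ decay exponentially.

Each interval $[\tau-1,\tau]$ contains a point where $y\le\Lambda u(\tau-1)$. There $p\le y^2+J+|V|$ is exponentially small. Since $p$ decreases and $K\le p+|V|$, the claim follows. ∎

**Theorem 1.** *For any $\kappa$ and $\gamma$, a star has $M>0$, decreasing $u$, increasing $N$, and $2m/r<8/9$. Up to terms $O(e^{-cr})$,*

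$$
N^2=1-\frac{2M}r,\qquad b=\Big(1-\frac{2M}r\Big)\Big(1+\frac{2\mathfrak l}{2r-3M}\Big)
\tag{13}
$$

*for a constant $\mathfrak l$. If $\gamma<\infty$ and $u_0^2\le e$, then $\mathfrak l>0$.*

*Proof.* The first statements are contained in Lemma 1. On a star $\chi$ is bounded above and away from zero, so Lemma 2 applies. Eq. (3) then gives $N$ and $\mu$, and (8) becomes $[(2r-3M)Z]'=O(e^{-cr})$.

If $u_0^2\le e$, then $0\le V<K+J$. The function $\Sigma$ is concave in $V$, is positive at $V=0$, and equals $2J^2$ at $V=K+J$. So $\Sigma>0$. Integrating (8), whose integrating factor grows like $r$, gives $\mathfrak l>0$. ∎

The metric (13) is the known brane exterior [13] used in Ref. [3]. Here it is derived from a regular interior, and $M$ is its Keplerian mass. The number $8/9$ is Buchdahl's [14], obtained here without assuming that the density is positive or monotone.

### B. The critical coupling

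Consider the superpotential equation

$$
P'(u)=\sqrt{V(u)+3\kappa P(u)^2}.
\tag{14}
$$

**Lemma 3.** *Eq. (14) has exactly one polynomially bounded solution $P$ on $[0,\infty)$. It satisfies $P'>0$ for $u>0$. For $\kappa$ in a compact range there is $U\ge2$ such that*

$$
P>0,\qquad 3\kappa PP'\le\tfrac54\,u\ln u^2\qquad(u\ge U).
\tag{15}
$$

*The function $\beta(\kappa)=P(0)$ is continuous. It is positive below, and negative above, a single zero $\kappa_*\in(0.13,0.5)$. Near that zero,*

$$
\kappa\beta=\frac{I+o(1)}2\,(\kappa_*-\kappa),\qquad
I=\int_0^\infty P'(v)\exp\Big(-3\kappa_*\int_0^v\frac{P}{P'}\,du\Big)dv ,
\tag{16}
$$

*where $P$ is taken at $\kappa_*$.*

*Proof.* Define $\bar P>0$ at large $u$ by $V+3\kappa\bar P^2=\bar F^2$, with $\bar F^2=(\ln u^2)/2\kappa$. As $u\to\infty$,

$$
\bar P'/\bar F\to\sqrt{2/3},\qquad 3\kappa\bar P\bar F/(u\ln u^2)\to\sqrt{3/2}.
$$

Choose $U$ so that these ratios are below $1$ and $5/4$, respectively, for $u\ge U$.

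Solve (14) backward from $P_n(n)=\bar P(n)$. Then $P_n\le\bar P$ on $[U,n]$, and $P_n$ decreases with $n$. The curve $P=\sqrt{-V/3\kappa}$, $u\ge\sqrt e$, has positive slope, while (14) has zero slope on it. So the $P_n$ stay above this curve. They continue to $u=0$ because (14) is Lipschitz in $P$ where $V\ge0$. Their limit solves (14), satisfies (15), and cannot touch the curve, for the same reason.

Put $\lambda=\sqrt{3\kappa}$, $Q=\lambda P$ and $F=\sqrt{V+Q^2}$, so that $Q'=\lambda F$. For two solutions, with parameters $\lambda_1$ and $\lambda_2$,

$$
(Q_2-Q_1)'=(\lambda_2-\lambda_1)F_1+\lambda_2B\,(Q_2-Q_1),\qquad B=\frac{Q_1+Q_2}{F_1+F_2}.
$$

Here $|B|\le1$ for $u\le\sqrt e$ and $B\ge1$ for $u\ge\sqrt e$. Polynomial growth therefore forces

$$
(Q_2-Q_1)(u)=-(\lambda_2-\lambda_1)\int_u^\infty F_1(v)\,e^{-\lambda_2\int_u^vB}\,dv .
\tag{17}
$$

This proves uniqueness, and shows that $Q(0)$ is continuous and strictly decreasing in $\lambda$.

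If $Q(0)\le0$, then $V\le1$ gives $Q\le\sinh\lambda u$. Since $V(e)=-e^2$, we need $Q(e)>e$. Hence $\lambda>e^{-1}\operatorname{arcsinh}e>0.63$, so $\kappa>0.13$.

If $\lambda^2\ge4/e$, the function $Q_-=u^2/\sqrt e$ satisfies $Q_-'\le\lambda\sqrt{V+Q_-^2}$, because $V+Q_-^2\ge u^2$. Then $Q(0)>0$ would make $Q-Q_-$ grow exponentially. Thus the zero exists, and $\kappa_*\le4/(3e)<0.5$.

Eq. (16) follows from (17) by dominated convergence. ∎

Let $P_0$ be the solution of (14) with $P_0(0)=0$. Let $u_\kappa\in(\sqrt e,\infty]$ be the first positive zero of $V+3\kappa P_0^2$. For $\kappa\ge\kappa_*$ we have $P_0\ge P$, so $u_\kappa=\infty$. By continuous dependence, $u_\kappa\to\infty$ as $\kappa\uparrow\kappa_*$.

### C. Existence

An orbit *undershoots* if $p$ reaches zero at finite $\tau$ with $u>0$. It *overshoots* if $u$ reaches zero at finite $\tau$ with $p>0$. Since $K+J=p+V$, every orbit obeys

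$$
\Gamma\le\Gamma_0:=p(0)+2\max_{[0,u_0]}|V| .
$$

**Lemma 4.** *Fix $\kappa$ and $A$. There is $C_A$ such that every orbit with $u_0,\Gamma_0\le A$ and $\gamma>C_A\Gamma_0$ undershoots, overshoots, or is a star. The first two cases persist under small changes of $u_0$, $w_0$ and $1/\gamma$.*

*Proof.* As long as $|Z|\le\frac12$, Lemma 2 gives $\Gamma\le Ce^{-c\tau}$, and (9) gives $r\le C\tau$. Using $|\Sigma|\le2\Gamma^2$ and $1/\theta\le r$ in (8),

$$
\frac{d|Z|}{d\tau}\le4\kappa r\Gamma\,\big(|Z|+\Gamma_0/\gamma\big).
$$

By Gronwall's inequality, $|Z|\le C\Gamma_0/\gamma$. For suitable $C_A$, this keeps $|Z|<\frac12$ on the whole orbit. As $\theta$ decreases and $\mu>1/9$, the orbit can end only through $p\to0$ or $u\to0$.

These cannot both happen at a finite $\tau_e$. Near such a point, $-\dot p\le C(p+V)$, and both $p$ and $V$ decrease with $\tau$. So $p\le C(\tau_e-\tau)(p+V)$, which gives $p\le V$ and $y^2\le2V$. This contradicts $\int_0du/\sqrt V=\infty$.

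If the orbit never ends, then $r\to\infty$. The decay of $\Gamma$ makes $m$ and $N$ converge, and $Z\to0$ as in Theorem 1. After rescaling $t$, the orbit is a star.

At an undershoot $y>0$, because $y=p=0$ would give $W=1$ and $\dot y>0$. So $\dot p<0$ there, and the zero of $p$ persists.

At an overshoot $y>0$ too, and $u$ can serve as the independent variable. The equations are then continuous down to $u=0$ and Lipschitz in the other variables. So overshooting persists under any small perturbation of their coefficients. ∎

**Theorem 2.** *Let $\kappa>0$. A star with $\omega>0$ and central amplitude $u_0$ exists in each of the following cases.*

1. *$0<u_0<u_\kappa$, and $\gamma$ is infinite or sufficiently large. For $\kappa\ge\kappa_*$ this covers every $u_0>0$.*
2. *$\gamma>0$ is arbitrary, and $u_0$ is sufficiently small.*

*Proof.* We fix $u_0$ and vary $w_0$.

*Undershoot.* Let $u_0^2\le e$. At $w_0^2=1-\ln u_0^2$ the local solution has $p(0)=0$, $y\sim u_0\tau/3$ and $h=\kappa J(0)\tau/3+O(\tau^2)$. By (5), $p<0$ for small $\tau>0$. So slightly larger values of $w_0$ undershoot, for any $\gamma$.

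For $\sqrt e<u_0<u_\kappa$, take $w_0=0$ and $\gamma=\infty$, and write $p=3\kappa\Pi^2$ with $\Pi>0$. Since $\theta>3\kappa\Pi$, Eq. (5) gives

$$
\frac{d\Pi}{du}=\frac{\theta y}{3\kappa\Pi}\ge y=\sqrt{V+3\kappa\Pi^2}.
$$

If the orbit did not undershoot, $\Pi$ would be defined on $(0,u_0]$, and comparison with (14) would give $\Pi\ge P_0$. At the center we would get $0=y^2\ge V+3\kappa P_0^2>0$. So the orbit undershoots.

*Overshoot.* Rescale

$$
(\tau,r,u,y,w)\to\Big(w_0\tau,\ w_0r,\ \frac u{u_0},\ \frac y{u_0w_0},\ \frac w{w_0}\Big).
$$

This replaces $\kappa$ by $\tilde\kappa=\kappa u_0^2$ and $\gamma$ by $\gamma/(u_0w_0)^2$, and divides the potential terms by $w_0^2$. In case 1, take $\gamma=\infty$ and let $w_0\to\infty$. In case 2, take $w_0^2=1/u_0$ and let $u_0\to0$.

Either limit is the system with $V=0$, $W=w^2$, $Z=0$, $u(0)=w(0)=1$ and some $\tilde\kappa\ge0$. For this system $p=K+J>0$, and

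$$
(Nr^2y)^{\cdot}=Nr^2w^2u,\qquad (Nr^2h)^{\cdot}=2\tilde\kappa Nr^2w^2u^2 .
$$

While $u>0$, these give $0\le h\le2\tilde\kappa y$, hence $w\ge e^{-2\tilde\kappa}$. Also $\dot\theta\le-\theta^2/3$ gives $\theta\le3/\tau$. So $\dot q=q^2+w^2-\theta q$ blows up at finite $\tau$. The limiting orbit thus overshoots, and so do the nearby ones.

*Conclusion.* Lemma 4 applies on the whole interval of $w_0$ between the undershoot and the overshoot. In case 1 this is because $\Gamma_0$ is bounded and $\gamma$ is large. In case 2 it is because $\Gamma_0\le u_0+2V(u_0)\to0$. The undershooting and overshooting values form disjoint, nonempty open subsets of the interval. Some interior value therefore gives a star. ∎

### D. The maximum mass

Let $M_{\max}(\kappa)$ be the supremum of $M$ over all stars on the rigid brane, with no restriction on $u_0$ or $\omega$.

**Theorem 3.**

1. *$M_{\max}(\kappa)$ is finite for every $\kappa>0$. It is bounded on compact subsets of $(0,\kappa_*)$ and of $[\kappa_*,\infty)$.*
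2. *As $\kappa\uparrow\kappa_*$, $M_{\max}$ obeys (1). The same asymptotic mass is reached by stars with $\omega>0$.*
3. *Given $\eta>0$ and $\kappa<\kappa_*$ close enough to $\kappa_*$, every sufficiently large finite $\gamma$ admits a star with $\omega>0$ and $|M/M_{\max}(\kappa)-1|<\eta$.*

The proof shows that a large star follows the planar wall defined by $P$. Take $\gamma=\infty$, $\kappa$ in a compact range, and $U$ as in Lemma 3. An undershoot requires $V\ge0$, so every orbit reaches $u\le U$. Let $\tau_1$ be the first time it does, and put

$$
R=r(\tau_1),\qquad \Delta=\theta-3\kappa P(u).
$$

**Lemma 5.** *Every orbit satisfies*

$$
k^2\le r^{-2}+\kappa^2P^2 .
\tag{18}
$$

*As $R\to\infty$, uniformly over all orbits, $\tau_1\le C\ln R$ and*

$$
|\Delta(\tau)|\le o(1/R)+9\int_{\tau_1}^\tau\frac{d\tau}{r^2}
\tag{19}
$$

*for $\tau\ge\tau_1$, as long as $P(u)\ge0$.*

*Proof.* The quantity $m_P=2m+\kappa^2r^3P^2$ vanishes at the center. By (3) and (14),

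$$
m_P'=\kappa r^2\left[(1-m_P/r)\,u'^2+J+\big(P'+\kappa rPu'\big)^2\right],
$$

where $P'=dP/du$. This is a linear equation with nonnegative source. So $m_P\ge0$, which is (18).

For $u\ge U$ we have $\theta^2\ge-3\kappa V(U)>0$, so $k\ge c$. With $\dot r>1/3$, this gives $\tau_1\le C\ln R$. Then (9) and (18) yield

$$
\Delta(\tau_1)=D+3(k-\kappa P)\le CR^{-2}\ln R .
\tag{20}
$$

Next, (7) and (14) give

$$
\dot\Delta=-3\kappa y(y-P')-X,\qquad (\theta+3\kappa P)\Delta=3\kappa(y^2-P'^2)+Y .
$$

Eliminating $y-P'$ and using (12),

$$
\dot\Delta=-\alpha\Delta+f,\qquad \alpha=\frac{y\,(\theta+3\kappa P)}{y+P'},\qquad |f|\le\frac9{r^2}.
\tag{21}
$$

Since $\alpha\ge0$ when $P\ge0$, it remains to bound $\Delta(\tau_1)$ from below.

Where $V\le0$, Eqs. (7) and (12) give $-\dot\theta\le\theta^2$. Hence

$$
(\theta y)^{\cdot}\ge\theta\,(u\ln u^2-2\theta y).
$$

At the center $\theta y=\frac23uW\ge\frac12u\ln u^2$, and $u\ln u^2$ decreases along the orbit. So $\theta y\ge\frac12u\ln u^2$ for $u\ge U$.

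If in addition $\Delta<0$, then (15) gives $P'\le\frac54u\ln u^2/\theta\le\frac52y$. Thus $\alpha\ge\frac47\theta\ge\frac87k$, and

$$
(r^{8/7}\Delta)^{\cdot}\ge-9r^{-6/7}\qquad\text{wherever }\Delta<0 .
$$

Near the center $\Delta>0$, and $r\ge\tau/3$ throughout. Integration gives $\Delta(\tau_1)\ge-C\tau_1^{1/7}R^{-8/7}$. Together with (20) and (21), this proves (19). ∎

*Proof of Theorem 3.*

*Step 1: heavy stars are large.* For $\tau\ge\tau_1$, Eq. (18) gives $\dot r\le1+Cr$. Use this up to $\tau_1+1$, and use (9) with Lemma 2 afterwards. The result is

$$
r\le C(1+R+\tau-\tau_1).
$$

Integrating (3) from $\tau_1+1$, where $m<r/2$, gives $M\le C(1+R)^3$. So $M\to\infty$ requires $R\to\infty$.

*Step 2: the mass of a large star.* Consider stars with $R\to\infty$. Put $\tau_2=\tau_1+C_1\ln R$, with $C_1$ so large that Lemma 2 gives $u+\Gamma\le CR^{-10}e^{-c(\tau-\tau_2)}$ for $\tau\ge\tau_2$. On $[\tau_1,\tau_2]$ we have $R\le r\le CR$. By (19), $\Delta=o(1/R)$ on this interval as long as $P\ge0$.

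If $\beta\le0$, then either $P(u)$ vanishes before $\tau_2$, or $0\le P(u(\tau_2))\le CR^{-10}$. In both cases $\theta=o(1/R)$ at some point of the interval, contradicting $\theta\ge\sqrt3/r$. Hence $\beta>0$ for large $R$, and

$$
\theta(\tau_2)=3\kappa\beta+o(1/R).
$$

At $\tau_2$ we also have $m=M+o(1)$, $r^2p\to0$ and $|d|\le3\tau_2/r\to0$. Therefore $(r\theta)^2=d^2+3+3\kappa r^2p\to3$. In particular $\sqrt\mu=rk$ is bounded, and the first relation in (11) gives $3M/r\to1$. Combining these facts,

$$
M\to\infty,\qquad 3\sqrt3\,\kappa\,\beta(\kappa)\,M\to1 .
\tag{22}
$$

Thus the mass can diverge only as $\kappa\uparrow\kappa_*$. This proves part 1. With (16), it also proves the upper bound in (1).

*Step 3: large amplitude implies large radius.* Let $w_0\le1$ and $u_0>U+1$. For $u\ge U$ we have $y^2\le p(0)\le Cu_0^3$. So $r\ge cu_0^{-3/2}$ once $u=u_0-1$. In the same region $y\le\theta/\sqrt{3\kappa}\le Ck$, so $\ln r$ gains at least $c$ per unit decrease of $u$. Hence

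$$
R\ge c\,u_0^{-3/2}e^{cu_0}.
$$

*Step 4: large stars exist.* Fix $\kappa<\kappa_*$ and $w_0=0$, and take $u_0$ large. Now $P\ge\beta>0$, and the integral in (19) is at most $3/R$. So $\theta\ge2\kappa\beta$ for all $\tau\ge\tau_1$.

A star has $\theta\to0$. An undershoot ends with $\theta^2=D^2+3r^{-2}\le4/R^2$. Both are excluded, so the orbit overshoots.

By the proof of Theorem 2, the orbits with $w_0=0$ and $\sqrt e<u_0<u_\kappa$ undershoot. In particular, $u_\kappa$ is finite. For $\kappa$ near $\kappa_*$, we thus have an undershoot at $u_0=u_\kappa/2$ and an overshoot at some larger value $u_+$. Both persist for a fixed small $w_0>0$.

By Lemma 4, the segment $u_0\in[u_\kappa/2,u_+]$ contains a star, and this star has $\omega>0$. Since $u_\kappa\to\infty$, Step 3 shows that all stars on the segment obey (22), uniformly as $\kappa\uparrow\kappa_*$. This proves part 2.

*Step 5: finite tension.* For large $\gamma$, Lemma 4 applies on the same segment, and the behavior at its ends is unchanged. So the segment still contains a star.

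Along any sequence $\gamma\to\infty$, a subsequence of the central amplitudes converges. The limiting orbit can neither undershoot nor overshoot, since both properties persist. It is therefore a rigid-brane star on the segment. The masses converge to its mass, by continuous dependence and the uniform decay of Lemma 2. This proves part 3. ∎

## IV. Conclusions

Logarithmic superfluid stars exist for every coupling and every brane tension. Their mass is always positive, even when the core has negative energy density, and their exterior approaches the MGD metric exponentially fast.

On the rigid brane, the maximum mass is finite at each coupling and stays bounded as $\kappa\downarrow\kappa_*$, but diverges according to (1) as $\kappa\uparrow\kappa_*$. The stars responsible have very large central amplitudes and a surface at $r\simeq3M$. They lie outside the amplitude range of Ref. [2], and they persist at large finite tension. The peak found near $\kappa\approx0.07$ in Refs. [2,3] is therefore not an absolute maximum, and no mass bound uniform in $\kappa$ and $\gamma$ exists. For $\kappa\ge\kappa_*$, which includes all the couplings of Ref. [5], no bound on the central amplitude can be uniform in $\gamma$ either.

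Two questions are not settled here. We make no claim about the stability of the heavy stars. Also, the tension required in Theorem 3 depends on $\kappa$, so the maximum mass at a fixed finite tension remains undetermined.
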